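\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\rk}{\operatorname{rank}}
\begin{document}

\title{Projections over Quantum Homogeneous Spaces of Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the projections over $C(G_q/H_q)$, together with their monoid structure, for every simply connected compact semisimple Lie group $G$ and every closed Poisson--Lie subgroup $H$. The answer is given in terms of the topology of $G/H$ and its Bruhat strata. If the characters of $C(G_q/H_q)$ form a torus $\T^d$, then the isomorphism classes in each stable class of rank $k\geq1$ correspond to the homotopy classes of maps $\T^d\to\rU/\rU(k)$. Thus cancellation holds in rank $k$ exactly when $d\leq2k$. We then express the quantum line bundles over all quantum flag manifolds through elementary projections attached to Schubert varieties.
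\end{abstract}

\section{Introduction}

The theorems of Gelfand and Swan encode a compact space and its vector bundles in a commutative C*-algebra and its finitely generated projective modules. Noncommutative geometry keeps this dictionary and drops commutativity. A vector bundle over a quantum space is then a projective module over the corresponding C*-algebra, or a projection in a matrix algebra over it.

Quantum groups supply a large family of such spaces. For a simply connected compact semisimple Lie group $G$, a closed Poisson--Lie subgroup $H$ and $0<q<1$, there is a C*-algebra $C(G_q/H_q)$, whose structure was worked out by Soibelman, Stokman, Dijkhuizen, Neshveyev and Tuset \cite{So,SD,NT}. The family contains the quantum groups $G_q$, the quantum Stiefel and flag manifolds, and the Vaksman--Soibelman spheres $\mathbb S_q^{2n+1}$. The characters of $C(G_q/H_q)$ form a torus $\T^d$, where $d=0$ for flag manifolds, $d=1$ for spheres, and $d=\rk G$ for $G_q$.

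The $K$-groups of $C(G_q/H_q)$ are those of $G/H$ \cite{NT}, so the stable classification of projections is classical. The classification up to equivalence is harder, because cancellation may fail. Sheu \cite{Sh1} carried it out for $\mathbb S_q^{2n+1}$, extending work of Bach on $SU_q(2)$. He showed that all projections of positive rank are trivial, listed those of rank zero, and described the line bundles over $\C P_q^n$ by elementary projections.

In this paper we classify the projections of all ranks for all $G$ and $H$. Theorem 1 identifies their monoid with a monoid of homotopy classes on the classical space $G/H$ and enumerates its elements. A projection is determined by an open union of Bruhat strata, a $K$-class on that open set, and a reduction of the class to honest vector bundles along the closed strata. In rank $k\geq1$, every stable class splits into a set of equivalence classes indexed by $[\T^d,\rU/\rU(k)]$ (Corollary 1). So over $C(SU_q(n))$ cancellation holds in rank $k\geq 1$ if and only if $2k\geq n-1$, and $C(SU_q(4))$ has infinitely many non-isomorphic stably free modules of rank one. For $d\leq2$ the reduction is unique (Corollary 2), and we list the monoid for $SU_q(3)$ (Corollary 3). The method also gives the exact rank from which projective modules over the multipullback spheres are free (Corollary 4), improving the bound in \cite{Sh2}. Finally, Theorems 2 and 3 extend Sheu's description of generators and line bundles to all quantum flag manifolds.

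Earlier complete results rest on concrete models. The spheres are graph algebras \cite{HS}, and the projections over algebras of row-finite graphs were classified by Ara, Moreno and Pardo \cite{AMP}. Quantum flag manifolds are amplified graph algebras by work of Brzezi\'nski, Kr\"ahmer, \'O Buachalla and Strung; see D'Andrea and Zegers \cite{DZ}, who compute the ordered $K_0$-groups. For general $G$, higher-rank graph and groupoid models are available at $q=0$ \cite{MY,SY}. We know of no earlier classification with $d\geq2$, even for $SU_q(3)$. Stable rank estimates \cite{Ri,Ni} give cancellation in large rank, but do not describe what happens below it. Our proof combines the continuous field of \cite{NT} with a stability theorem of Robert \cite{Ro}, which builds on work of Ortega, Perera and R\o rdam. The perturbation argument in Section 4 is a variant of the familiar ones showing that stable algebras lie in the stable range of $K$-theory \cite{Ri,Ni,Th}.

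\section{Preliminary notations}

We write $\cK$ for the compact operators on $\ell^2$, $\mathcal T$ for the Toeplitz algebra, $B^+$ for $B$ with a new unit adjoined, and $1_m$ for the unit matrix. A homomorphism and its extensions to matrices and unitizations are denoted by the same letter. We use the basic $K$-theory in \cite{Bl} and put $K^i(X)=K_i(C_0(X))$.

A projection over $B$ is a projection in $M_\infty(B)$ or in $B\otimes\cK$. Both choices give the same monoid $\fP(B)$ of equivalence classes under the diagonal sum $\boxplus$, and the classes are the path components of the space of projections in $B\otimes\cK$. Sums in $B\otimes\cK$ are formed with a fixed unitary $\ell^2\oplus\ell^2\cong\ell^2$. The isometries of $\ell^2$ are path connected in the strong topology, so $\boxplus$ is associative and commutative with neutral element up to homotopy. A projection is \emph{full} if no irreducible representation annihilates it. As in \cite{Sh1}, modules are left modules, and this fixes the vector bundle defined by a projection.

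Let $\cL(B)$ be the group of continuous loops $u(z)$, $|z|=1$, of unitaries in $1+B\otimes\cK$ with $u(1)=1$. A projection $p\in B\otimes\cK$ defines the loop
\[
\beta(p)(z)=1+(z-1)p .
\]
By Bott periodicity $\pi_j\cL(B)\cong K_j(B)$, with $[\beta(p)]$ corresponding to $[p]$. Hence a homomorphism inducing isomorphisms of $K$-groups induces a weak homotopy equivalence of the groups $\cL$. A surjection $B\to B'$ induces a Serre fibration $\cL(B)\to\cL(B')$, some of whose fibres may be empty.

Put $\rU=\bigcup_k\rU(k)$. For $B=C(\T^d)$, the restriction of $\beta$ to projections of rank $k$ is, up to weak equivalence, the standard map
\[
\Map(\T^d,B\rU(k))\longrightarrow\Map(\T^d,\{k\}\times B\rU).
\]
For $\eta\in K^0(\T^d)$ of rank $k\geq1$, let $\Red(\eta)$ be the set of components of the homotopy fibre of this map over a representative of $\eta$. Its elements are the homotopy classes of \emph{reductions} of $\eta$, that is, of rank $k$ bundles equipped with a stable isomorphism to the representative. The fundamental group $K^1(\T^d)$ of the target acts on $\Red(\eta)$. Reductions are sections of a bundle over $\T^d$ whose fibre $\rU/\rU(k)$ is $2k$-connected with $\pi_{2k+1}=\Z$. Therefore
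\begin{equation}\label{red}
\Red(\eta)\text{ is a point if }d\leq2k,\qquad\Red(k[1])=[\T^d,\rU/\rU(k)].
\end{equation}
The last set is infinite if $d>2k$. Indeed, $\T^{2k+1}$ is then a retract of $\T^d$, and $[\T^{2k+1},\rU/\rU(k)]\cong H^{2k+1}(\T^{2k+1};\Z)\cong\Z$.

We need one analytic fact. If $J$ has finite nuclear dimension, then a $\sigma$-unital hereditary subalgebra of $J\otimes\cK$ is stable if and only if it has no nonzero unital quotient and no nonzero bounded trace \cite[Corollary 1]{Ro}. In a type I algebra either of these produces a finite-dimensional irreducible representation: take a simple unital quotient, or the factor representation of an extreme trace. So we have the following criterion.

\begin{itemize}
\item[(S)] If $J$ is separable, of type I and of finite nuclear dimension, then a hereditary subalgebra of $M_n(J)$ without finite-dimensional irreducible representations is stable.
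\end{itemize}

\noindent These hypotheses on $J$ pass to $J\otimes\cK$. They hold whenever $J$ has a finite composition series with subquotients of the form $C(\T^j)$ or $C(\T^j)\otimes\cK$ \cite[Section 2]{WZ}.

\section{Quantum spaces as stratified C*-algebras}

Fix $G$, a maximal torus $T$ with Weyl group $W$, and a subset $S$ of the simple roots. Let $\Gamma_S$ be the lattice spanned by the fundamental weights of the simple roots outside $S$. For a subgroup $\Gamma\subset\Gamma_S$ with annihilator $T_\Gamma\subset T$, let $H$ be generated by $T_\Gamma$ and the root subgroups $SU(2)$ belonging to $S$. These are exactly the closed Poisson--Lie subgroups of $G$ \cite[Proposition 1.1]{NT}. Put
\[
X=G/H,\qquad d=\rk\Gamma,\qquad\T^d=T/T_\Gamma .
\]
The choice $\Gamma=0$ gives a flag manifold $Y$, and in general $X\to Y$ is a principal $\T^d$-bundle.

Let $W^S$ be the set of shortest representatives of the cosets in $W/W_S$, with the Bruhat order. For $w\in W^S$ let $Y_w$ be the Schubert cell and $X_w$ its preimage in $X$. In particular $X_1=\T^d$. An \emph{upper set} is a subset $\Lambda\subset W^S$ that contains all elements above each of its elements. For such a set, $X_\Lambda=\bigcup_{w\in\Lambda}X_w$ and $Y_\Lambda=\bigcup_{w\in\Lambda}Y_w$ are open. The strata $X_w$ that are closed in $X_\Lambda$ are those with $w$ in the set $\min\Lambda$ of minimal elements.

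For $r\in[q,1]$ put $A^r=C(G_r/H_r)$, so that $A^1=C(X)$. The quantum disc algebra $C(\bar\D_r)$ is generated by an element $\zeta$. For $r<1$ it is $\mathcal T$, with $\zeta$ the weighted shift $\delta_n\mapsto(1-r^{2n+2})^{1/2}\delta_{n+1}$, and for $r=1$ the element $\zeta$ is the coordinate on the closed disc. Its ideal $C_0(\D_r)$ is $\cK$ or $C_0(\D)$, respectively. A reduced word for $w$ gives a tensor product $\bar D_w^r$ of $\ell(w)$ disc algebras, whose parameters are fixed positive powers of $r$. It also gives the corresponding tensor product $D_w^r$ of their ideals, and a homomorphism
\[
\rho_w^r:A^r\longrightarrow C(\T^d)\otimes\bar D_w^r .
\]
For $w=1$ both tensor products are $\C$. We quote the following from \cite{NT}.

\begin{itemize}
\item[(F1)] For $r<1$, the values $\rho^r_{w,t}$ of $\rho_w^r$ at $t\in\T^d$, for $w\in W^S$, list the irreducible representations of $A^r$ without repetition. For $r=1$, $\rho_w^1$ is dual to a map that restricts to a diffeomorphism $\T^d\times\D^{\ell(w)}\to X_w$. In both cases the spectrum is divided into strata indexed by $W^S$ (Proposition 1.2 and Theorem 2.2).
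\item[(F2)] The closure of the stratum $w$ is the union of the strata $v\leq w$ (Section 4).
\item[(F3)] $\rho_w^r$ maps $\bigcap_{\ell(v)<\ell(w)}\ker\rho_v^r$ onto $C(\T^d)\otimes D_w^r$ (Theorem 3.1).
\item[(F4)] The algebras $A^r$ and $\bar D_w^r$ form continuous fields over $[q,1]$, and the maps $\rho_w^r$ preserve continuous sections. Matrix coefficients taken with respect to continuously varying vectors are continuous sections. If $\mathcal D_w$ is the algebra of continuous sections with values in $D_w^r$, then every evaluation $\mathcal D_w\to D_w^r$ is a $KK$-equivalence (Sections 5 and 6).
\end{itemize}

We often omit the superscript $q$. The representation $\rho_{w,t}$ is a tensor product with one factor for each letter of $w$ and a last factor $t$. Applying the character $\zeta\mapsto1$ to a factor of the first kind turns it into the counit, and so deletes that letter. Since $\rho_{v,t}$ does not depend on the reduced word up to equivalence, the subword property of the Bruhat order gives
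\begin{equation}\label{ker}
\ker\rho_{w,t}\subset\ker\rho_{v,t}\qquad\text{for }v\leq w .
\end{equation}

For an upper set $\Lambda$ put
\[
I_\Lambda^r=\bigcap_{v\notin\Lambda}\ker\rho_v^r,\qquad
Q_\Lambda^r=\bigoplus_{w\in\min\Lambda}C(\T^d)\otimes D_w^r,\qquad
\sigma=\bigoplus_{w\in\min\Lambda}\rho_w^r .
\]
Thus $I_\Lambda^1=C_0(X_\Lambda)$. Let $\mathcal A$, $\mathcal I_\Lambda$ and $\mathcal Q_\Lambda$ be the algebras of continuous sections with values in $A^r$, $I_\Lambda^r$ and $Q_\Lambda^r$.

\medskip\noindent\textbf{Lemma 1.} With $\Lambda'=\Lambda\setminus\min\Lambda$, the sequences
\[
0\to I^r_{\Lambda'}\to I^r_\Lambda\overset{\sigma}{\to}Q^r_\Lambda\to0,\qquad
0\to\mathcal I_{\Lambda'}\to\mathcal I_\Lambda\overset{\sigma}{\to}\mathcal Q_\Lambda\to0
\]
are exact. Every evaluation $\mathcal I_\Lambda\to I_\Lambda^r$ induces isomorphisms of $K$-groups.

\medskip\noindent\textbf{Proof.} By (F2), the spectrum of $I_\Lambda^r$ is the union of the strata in $\Lambda$, and that of $\rho_w^r(A^r)$ is the union of the strata $v\leq w$. So the ideal $\rho_w^r(I_\Lambda^r)$ of $\rho_w^r(A^r)$ is the same for all $\Lambda$ having $w$ as a minimal element: its spectrum is the stratum $w$. By (F3) this ideal is $C(\T^d)\otimes D_w^r$. The ideal $I^r_{\{v:v\geq w\}}\subset I^r_\Lambda$ maps onto it and is killed by the other summands of $\sigma$. Hence the first sequence is exact.

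Next we show that $\mathcal I_\Lambda\to I_\Lambda^r$ is onto. Extend an element of $I_\Lambda^r$ to a section $a\in\mathcal A$. The distance from $a$ to $\mathcal I_\Lambda$ is the supremum of the function $r'\mapsto\max_{v\notin\Lambda}\|\rho_v^{r'}(a(r'))\|$, which is continuous and vanishes at $r$. Multiplying $a$ by a bump function equal to $1$ at $r$, we make this distance arbitrarily small. So the image of the evaluation is dense, and hence is everything.

It follows that $\sigma(\mathcal I_\Lambda)$ is a closed $C[q,1]$-submodule of $\mathcal Q_\Lambda$ with full fibres. By a partition of unity it equals $\mathcal Q_\Lambda$, so the second sequence is exact. The last claim follows from (F4) and the five lemma, by induction on $|\Lambda|$. \hfill$\square$

\medskip
We thus identify $K_i(I_\Lambda)$ with $K^i(X_\Lambda)$, compatibly with inclusions of upper sets. To fix signs, consider the column $c=(\zeta^*,-(1-\zeta\zeta^*)^{1/2})^{\mathrm t}$, which satisfies $c^*c=1$. The projection $cc^*$ differs from $1\boxplus0$ by a matrix over $C_0(\D_r)$. For $r<1$ this difference is of trace class, with trace $\sum_{n\geq0}(r^{2n}-r^{2n+2})=1$. So $[cc^*]-[1]$ is the class of a rank one projection for $r<1$, and at $r=1$ it is a generator $\mathfrak b$ of $K^0(\D)$. Taking external products, we see that the class of a rank one projection in $D_w^q$ corresponds to $\mathfrak b^{\ell(w)}\in K^0(\D^{\ell(w)})$.

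We use $\mathfrak b^{\ell(w)}$ to identify $K^i(X_w)$ with $K^i(\T^d)$. For $\xi\in K^i(X_\Lambda)$ and $w\in\min\Lambda$, let $\xi_w\in K^i(\T^d)$ be the restriction of $\xi$ to $X_w$. On the quantum side $\xi_w=(\rho_w)_*\xi$.

\section{Projections over extensions}

In this section $J$ is a separable C*-algebra of type I and of finite nuclear dimension. We begin with the smallest possible quotient.

\medskip\noindent\textbf{Proposition 1.} Let $0\to J\to D\overset{\tau}{\to}\C\to0$ be exact, and suppose that the kernel of every irreducible representation of $D$ lies in $J$. Then every $\xi\in K_0(D)$ with $\tau_*\xi=1$ is the class of a projection over $D$, and this projection is unique up to equivalence.

\medskip\noindent\textbf{Proof.} We extend $\tau$ and the irreducible representations of $J$ to $D^+$. The character $\tau$ and the scalar part identify $D^+/J$ with $\C\oplus\C$.

\emph{Step 1.} Let $a\in M_n(D^+)$ be positive with $\tau(a)\neq0$. We claim that the Hilbert $J$-module $\mathcal E=\overline{aJ^n}$ is isomorphic to $\ell^2(J)$.

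Let $\rho$ be an irreducible representation of $J$. If $\rho(a)$ were compact, then $\rho(a)=\rho(a')$ for some $a'\in M_n(J)$, because $J$ is of type I. For $f\in D$ with $\tau(f)=1$, the entries of $(a-a')f$ would lie in $D\cap\ker\rho\subset J$, forcing $\tau(a)=0$. So $\rho(a)$ has infinite rank.

The algebra of compact operators on $\mathcal E$ is the hereditary subalgebra $\overline{aM_n(J)a}$. Its irreducible representations are the restrictions of the $\rho$ to the closed ranges of the $\rho(a)$. It is therefore full, and it is stable by (S). Stability gives $\mathcal E\cong\mathcal E\oplus\mathcal E\oplus\cdots$. This sum is $\ell^2(J)$, since $\mathcal E$ is full and countably generated \cite[Proposition 7.4]{La}.

In particular, for each $m$ there are adjointable isometries $z_1,z_2,\ldots:J^m\to\mathcal E$ with $z_j^*y\to0$ for all $y\in\mathcal E$. We apply them to matrices column by column.

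\emph{Step 2: existence.} Write $\xi=[g]-[1_m]$ with $m\geq1$ and $g\in M_n(D^+)$ a projection. Then $\tau(g)$ has rank $m+1$ and the scalar part of $g$ has rank $m$. So there is an $n\times m$ contraction $x=gx$ over $D^+$ with $1_m-x^*x\in M_m(J)$. The element $a=(\frac1{16}g-xx^*)_+$ satisfies $\tau(a)=\frac1{16}\tau(g-xx^*)\neq0$. Apply Step 1 to $a$ and put
\[
y=z_1(1_m-x^*x)^{1/2}.
\]
This is a matrix over $J$ with $gy=y$ and $y^*y=1_m-x^*x$. Its columns lie in $\overline{aJ^n}$, and $axx^*a\leq\frac1{16}a^2$, so $\|x^*y\|\leq\frac14$. Hence
\[
(x+y)^*(x+y)=1_m+x^*y+y^*x\geq\tfrac12 .
\]
Thus $s=(x+y)|x+y|^{-1}$ is an isometry with $gs=s$. The projection $g-ss^*$ has zero scalar part and class $\xi$.

\emph{Step 3: uniqueness.} Let $p,p'\in M_n(D)$ both have class $\xi$. After conjugating by a scalar unitary we may assume $\tau(p)=\tau(p')$. For some $m$ there is a partial isometry $v$ over $D^+$ with
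\[
v^*v=p\boxplus1_m,\qquad vv^*=g:=p'\boxplus1_m .
\]
Modulo $J$, the element $v$ is a unitary in a finite-dimensional corner. Such a unitary is an exponential, so it lifts to a unitary in the corner of $g$. Correcting $v$ by this lift, we may assume $v\equiv g$ modulo $J$.

Consider the isometries $s_0=\binom{0}{1_m}$ and $s_1=vs_0$. Their difference $\delta=s_1-s_0$ is a matrix over $J$. For $0\leq t\leq1$ put
\[
x_t=s_0+t\delta,\qquad b_t=(1_m-x_t^*x_t)^{1/2}\in M_m(J).
\]
Each $x_t$ is a contraction, and $b_0=b_1=0$. Apply Step 1 to $a=p'\boxplus0$, and choose $j$ with $\|z_j^*(a\delta)\|\leq\frac14$. Then $y_t=z_jb_t$ satisfies $y_t^*s_0=0$, and so $\|y_t^*x_t\|\leq\frac14$. As in Step 2,
\[
s_t=(x_t+y_t)|x_t+y_t|^{-1}
\]
is a continuous path of isometries with $gs_t=s_t$, joining $s_0$ to $s_1$. The projections $g-s_ts_t^*$ join $p'\boxplus0$ to $v(p\boxplus0)v^*$. Hence $p$ and $p'$ are equivalent. \hfill$\square$

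\medskip\noindent\textbf{Proposition 2.} Let $0\to J\to I\overset{\sigma}{\to}Q\to0$ be exact with $Q\neq0$. Suppose that the kernel of every irreducible representation of $I$ lies in the kernel of one that factors through $Q$. Put
\[
\mathbf P=\{(u,e):u\in\cL(I),\ e\in Q\otimes\cK\text{ a full projection},\ \sigma(u)=\beta(e)\}.
\]
\begin{itemize}
\item[(a)] The map $p\mapsto(\beta(p),\sigma(p))$ induces a bijection from the equivalence classes of full projections over $I$ onto $\pi_0\mathbf P$.
\item[(b)] Suppose that $Q$ is a finite direct sum of algebras $Q_w$, each equal to $C(\T^d)$ or $C(\T^d)\otimes\cK$. For $\xi\in K_0(I)$, let $\xi_w$ be the components of $\sigma_*\xi$. If all $\xi_w$ have positive rank, the equivalence classes of full projections with class $\xi$ correspond to the orbits of $K_1(I)$, acting through $\sigma_*$, on $\prod_w\Red(\xi_w)$. Otherwise there are none.
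\end{itemize}

\noindent\textbf{Proof.} By hypothesis, $p$ is full if and only if $\sigma(p)$ is. Equivalent projections are homotopic, so the map in (a) is well defined.

For a full projection $e\in Q\otimes\cK$ put $D_e=\sigma^{-1}(\C e)\subset I\otimes\cK$. This is an extension of $\C$ by $J\otimes\cK$, and it satisfies the hypothesis of Proposition 1. Indeed, an irreducible representation of $D_e$ not vanishing on $J\otimes\cK$ is the restriction of an irreducible representation $\rho$ of $I\otimes\cK$. If $\rho(a)=0$ and $\sigma(a)=\mu e$, then some irreducible representation of $Q\otimes\cK$ kills $\mu e$, and so $\mu=0$.

For injectivity, let $(u_t,e_t)$ be a path from $(\beta(p),\sigma(p))$ to $(\beta(p'),\sigma(p'))$. Implement the path $e_t$ by unitaries and lift them. This gives a path of unitaries $y_t\in1+I\otimes\cK$ with $y_0=1$ and $\sigma(y_t)^*e_t\sigma(y_t)=e_0$. Then $y_t^*u_ty_t$ is a homotopy of loops in $1+D_{e_0}$ from $\beta(p)$ to $\beta(y_1^*p'y_1)$. By Bott periodicity, $p$ and $y_1^*p'y_1$ have the same class in $K_0(D_{e_0})$. By Proposition 1 they are equivalent.

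For surjectivity, let $(u,e)\in\mathbf P$. The loop $u$ lies in $1+D_e$ and defines a class in $K_0(D_e)$ lying over $1\in K_0(\C)$. By Proposition 1 this is the class of a projection $p\in M_n(D_e)$, and we may assume $\sigma(p)=e\boxplus0$. Identify $M_n(\cK)$ with $\cK$, so that $(u,e)$ is connected to $(u\boxplus1,e\boxplus0)$. The loop $(u\boxplus1)\beta(p)^{-1}$ belongs to $\cL(J)$, and its class in $K_0(J)$ vanishes in $K_0(D_e)$. Since $K_1(\C)=0$, that class is zero. So the loop is connected to $1$ in $\cL(J)$. Multiplying the connecting path by $\beta(p)$ joins $(u\boxplus1,e\boxplus0)$ to $(\beta(p),\sigma(p))$ in $\mathbf P$. This proves (a).

Since $\cL(I)\to\cL(Q)$ is a fibration, $\mathbf P$ is a homotopy pullback. Thus the homotopy fibre of $\mathbf P\to\cL(I)$ over $u$ is the homotopy fibre of $\beta$, restricted to full projections, over $\sigma(u)$. If $u$ has class $\xi$, its set of components is $\prod_w\Red(\xi_w)$ when all ranks are positive, and is empty otherwise. The components of $\mathbf P$ over $\xi$ are the orbits of $\pi_1(\cL(I),u)=K_1(I)$ on this set. This proves (b). \hfill$\square$

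\section{Projections over $C(G_q/H_q)$}

Let $p$ be a projection over $A=C(G_q/H_q)$. The function $t\mapsto\rho_{w,t}(p)$ is norm continuous on the connected space $\T^d$, so it vanishes everywhere or nowhere. By \eqref{ker}, the \emph{support} $\{w:\rho_w(p)\neq0\}$ of $p$ is an upper set. The projections with support $\Lambda$ are exactly the full projections over $I_\Lambda$. Hence
\[
\fP(A)=\bigsqcup_\Lambda\fP_\Lambda,
\]
where $\fP_\Lambda$ consists of the classes with support $\Lambda$. Each of them has a $K$-class in $K_0(I_\Lambda)=K^0(X_\Lambda)$. The \emph{rank} of $p$ is the rank of the vector bundle $\rho_1(p)$ over $\T^d$. It is positive exactly when the support is $W^S$.

Now we define the classical counterpart of $\fP(A)$. For each $w$ fix a loop $b_w^1\in\cL(C_0(\D^{\ell(w)}))$ representing $\mathfrak b^{\ell(w)}$. A \emph{symbol} on $X$ consists of an upper set $\Lambda$, a loop $u\in\cL(C_0(X_\Lambda)\otimes\cK)$, and nonzero projections $e_w\in C(\T^d)\otimes\cK$ for $w\in\min\Lambda$, such that
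\begin{equation}\label{symb}
u|_{X_w}=1+(b_w^1-1)\otimes e_w\qquad(w\in\min\Lambda).
\end{equation}
In other words, a symbol is a compactly supported virtual bundle on $X_\Lambda$ which, on each closed stratum, is the Bott element times an honest nonzero vector bundle over $\T^d$.

Symbols are added by the rule
\[
(\Lambda,u,(e_w))\boxplus(\tilde\Lambda,\tilde u,(\tilde e_w))=(\Lambda\cup\tilde\Lambda,\ u\boxplus\tilde u,\ (e_w\boxplus\tilde e_w)).
\]
Here the sums are formed in the last tensor factor $\cK$, the loop $u$ is extended by $1$, we put $e_w=0$ for $w\notin\Lambda$, and likewise for $\tilde u$ and $\tilde e_w$. The rule makes sense because a minimal element of $\Lambda\cup\tilde\Lambda$ is either minimal in $\Lambda$ or outside $\Lambda$. The homotopy classes of symbols, with $\Lambda$ fixed along homotopies, form an abelian monoid $\mathfrak S(X)$. It does not involve $q$.

\medskip\noindent\textbf{Theorem 1.} Let $G$ be a simply connected compact semisimple Lie group, $H$ a closed Poisson--Lie subgroup, and $0<q<1$. There is an isomorphism of monoids
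\[
\fP(C(G_q/H_q))\cong\mathfrak S(G/H)
\]
that preserves supports and $K$-classes. For each upper set $\Lambda$,
\[
\fP_\Lambda\cong\bigsqcup_\xi\Bigl(\prod_{w\in\min\Lambda}\Red(\xi_w)\Bigr)\Big/K^1(X_\Lambda).
\]
Here $\xi$ runs over the classes in $K^0(X_\Lambda)$ with $\rk\xi_w\geq1$ for all $w\in\min\Lambda$, and $K^1(X_\Lambda)$ acts through restriction to the closed strata.

\medskip\noindent\textbf{Proof.} The empty set contributes only the zero element on both sides, so let $\Lambda\neq\emptyset$. The extension $0\to I_{\Lambda'}\to I_\Lambda\to Q_\Lambda\to0$ of Lemma 1 satisfies the hypotheses of Proposition 2. Indeed, Lemma 1 provides a composition series of the required kind, and the condition on kernels follows from \eqref{ker}. Proposition 2(b) and the identification $K_i(I_\Lambda)=K^i(X_\Lambda)$ now give the formula for $\fP_\Lambda$.

To obtain the monoid isomorphism, choose a rank one projection $p_w\in D_w^q\otimes\cK$ for each $w$. By Section 3, some element of $\cL(\mathcal D_w)$ has end values homotopic to $\beta(p_w)$ and $b_w^1$. Evaluation at the two ends is a fibration. So there is $b_w\in\cL(\mathcal D_w)$ whose values at $q$ and $1$ are exactly $\beta(p_w)$ and $b_w^1$.

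Define symbols for $\mathcal A$ and for each $A^r$ as above, using the ideals $\mathcal I_\Lambda$ or $I_\Lambda^r$, and replacing \eqref{symb} by
\[
\rho_w(u)=1+(b_w-1)\otimes e_w
\]
or its value at $r$. Evaluation at $r$ respects sums. For fixed $\Lambda$, the space of symbols for $\mathcal A$ is the pullback of the fibration $\cL(\mathcal I_\Lambda\otimes\cK)\to\cL(\mathcal Q_\Lambda\otimes\cK)$ to the space of tuples $(e_w)$, and similarly for $A^r$. By Lemma 1 and (F4), evaluation is a weak equivalence on the total spaces and on the bases of these fibrations. Hence it is a weak equivalence on the pullbacks. Taking $r=1$ and $r=q$, we identify $\mathfrak S(X)$ with the monoid of homotopy classes of symbols for $A^q$.

At $r=q$ the defining condition reads $\rho_w(u)=\beta(p_w\otimes e_w)$. The map $e\mapsto p_w\otimes e$ is a weak equivalence from the nonzero projections in $C(\T^d)\otimes\cK$ to those in $C(\T^d)\otimes D_w^q\otimes\cK\otimes\cK$, both spaces being models of $\Map(\T^d,\bigsqcup_{k\geq1}B\rU(k))$. So the space of symbols with support $\Lambda$ has the same components as the space $\mathbf P$ for $I=I_\Lambda\otimes\cK$. By Proposition 2(a), these components correspond to $\fP_\Lambda$.

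Explicitly, lifting a homotopy shows that every class in $\fP_\Lambda$ contains a projection $p$ with $\rho_w(p)=p_w\otimes e_w$ for all $w\in\min\Lambda$. This class corresponds to the symbol $(\Lambda,\beta(p),(e_w))$. The diagonal sum of two such projections has the same form, and its symbol is the sum of their symbols. \hfill$\square$

\medskip\noindent\textbf{Remark.} If $\Lambda$ consists of the longest element of $W^S$, then $\fP_\Lambda$ is the set of all nonzero vector bundles over $\T^d$. So for large $d$ no classification can avoid unstable homotopy theory. We do not tabulate the sets $\Red(\eta)$ or the groups $K^i(X_\Lambda)$ in general, but the corollaries below evaluate them in the main cases.

\medskip\noindent\textbf{Corollary 1.} Let $k\geq1$. In every class of rank $k$ in $K_0(C(G_q/H_q))$, the equivalence classes of projections are in bijection with $[\T^d,\rU/\rU(k)]$. Thus cancellation holds for projections of rank $k$ if and only if $d\leq2k$. If $d>2k$, every stable class of rank $k$ contains infinitely many equivalence classes. For $k=1$ and $d\geq1$ they are indexed by $\Z^{2^{d-1}-d}$.

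\medskip\noindent\textbf{Proof.} The inclusion $T\to G$ is a pointwise product of loops in the simply connected group $G$, so it is null-homotopic. Hence so is the composite $T\to\T^d\to X$. The map $K^*(\T^d)\to K^*(T)$ is injective, being the map of exterior algebras induced by the inclusion of $\Gamma$ in the weight lattice. So restriction from $X$ to $\T^d$ kills reduced $K$-theory.

Apply Theorem 1 with $\Lambda=W^S$. We have just seen that $\xi_1=k[1]$ and that $K^1(X)$ acts trivially. The claims follow from \eqref{red} and the sentence after it. For $k=1$ we have $\rU/\rU(1)\simeq\mathrm{SU}$, and $[\T^d,\mathrm{SU}]$ is the kernel of the determinant map $K^1(\T^d)\to H^1(\T^d;\Z)$. \hfill$\square$

\medskip
A C*-algebra has \emph{stable weak cancellation} if two projections over it are equivalent whenever they generate the same ideal $I$ and have the same class in $K_0(I)$. Algebras of row-finite graphs have this property \cite{AMP}.

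\medskip\noindent\textbf{Corollary 2.} If $\xi\in K^0(X_\Lambda)$ satisfies $\rk\xi_w\geq\max(1,d/2)$ for all $w\in\min\Lambda$, then exactly one element of $\fP_\Lambda$ has class $\xi$. In particular, for $d\leq2$,
\[
\fP(C(G_q/H_q))\cong\{(\Lambda,\xi):\xi\in K^0(X_\Lambda),\ \rk\xi_w\geq1\text{ for all }w\in\min\Lambda\},
\]
where $(\Lambda,\xi)+(\tilde\Lambda,\tilde\xi)=(\Lambda\cup\tilde\Lambda,\xi+\tilde\xi)$, the classes being extended by zero. The algebra has stable weak cancellation if and only if $d\leq2$. Cancellation fails in rank zero whenever $d\geq1$.

\medskip\noindent\textbf{Proof.} The first two claims follow from Theorem 1 and \eqref{red}, and they give stable weak cancellation for $d\leq2$. For $d\geq3$ it fails in rank one by Corollary 1.

Let $d\geq1$ and $\Lambda=W^S\setminus\{1\}$. Since $K^1(X)\to K^1(\T^d)$ is zero, some nonzero $\delta\in K^0(X_\Lambda)$ vanishes in $K^0(X)$. The cells of $Y_\Lambda$ have even dimension, so $K^0(Y_\Lambda)$ contains classes with any prescribed ranks on the closed cells. Pulling back one with large ranks gives $\xi\in K^0(X_\Lambda)$ such that both $\xi$ and $\xi+\delta$ are realized in $\fP_\Lambda$. The two projections are stably equivalent but not equivalent. \hfill$\square$

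\medskip
For $d\leq2$ the groups in Corollary 2 are given by linear algebra. The group $N_\Lambda=K^0(Y_\Lambda)$ is free of rank $|\Lambda|$, and $K^1(Y_\Lambda)=0$. The lattice $\Gamma$ acts on $N_\Lambda$ by tensoring with the associated line bundles. Write $(N_\Lambda)_\Gamma$ for the coinvariants and $(N_\Lambda)^\Gamma$ for the invariants. The Gysin sequence of a circle bundle gives $K^0(X_\Lambda)=(N_\Lambda)_\Gamma$ for $d=1$. Applied twice, it gives for $d=2$ an exact sequence
\begin{equation}\label{gysin}
0\to(N_\Lambda)_\Gamma\to K^0(X_\Lambda)\to(N_\Lambda)^\Gamma\to0,
\end{equation}
which is natural in $\Lambda$.

For $X=\mathbb S^{2n+1}$, the modules $N_\Lambda$ are the ideals $(x^j)$ of $\Z[x]/(x^{n+1})$, and a generator of $\Gamma$ acts as $1-x$. So $K^0(X_\Lambda)=\Z$ for $0\leq j\leq n$, and the nonzero projections are classified by the pairs $(j,k)$ with $k\geq1$. This is \cite[Theorem 1]{Sh1}. The first case with $d=2$ has an equally short answer.

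\medskip\noindent\textbf{Corollary 3.} The nonzero elements of $\fP(C(SU_q(3)))$ correspond to the pairs $(\kappa,\gamma)$ with the following properties: $\gamma\in\Z$, and $\kappa:W\to\{0,1,\ldots,\infty\}$ is a nonzero function such that $\kappa(w)=\infty$ if and only if $\kappa(v)\neq0$ for some $v<w$. Addition is componentwise.

\medskip\noindent\textbf{Proof.} Let $\Lambda\neq\emptyset$, and filter $N_\Lambda$ by the dimension of the cells. The associated graded group is the span in $H^*(Y;\Z)$ of the Schubert classes indexed by $\Lambda$. If $\mathcal M_1,\mathcal M_2$ are the two fundamental line bundles, then $[\mathcal M_i]-1$ acts on it as multiplication by the degree two Schubert class $x_i$. The six Schubert classes are $1,x_1,x_2,x_1^2,x_2^2,x_1^2x_2$, and the relations are
\[
x_1x_2=x_1^2+x_2^2,\qquad x_1^3=x_2^3=0 .
\]
It follows that the ideal generated by the class of $w$ is spanned by the classes of all $v\geq w$. It also follows that only multiples of the top class are killed by both $x_1$ and $x_2$.

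By the first fact, $(N_\Lambda)_\Gamma$ is generated by $|\min\Lambda|$ elements. The ranks on the closed cells map it onto $\Z^{\min\Lambda}$, and hence do so isomorphically. By the second fact, $(N_\Lambda)^\Gamma\cong\Z$ is generated by the class of a point, for every $\Lambda$. Let $\gamma:K^0(X_\Lambda)\to\Z$ be the quotient map in \eqref{gysin}. It is compatible with enlarging $\Lambda$, and together with the ranks it gives an isomorphism $K^0(X_\Lambda)\cong\Z^{\min\Lambda}\oplus\Z$.

Define $\kappa(w)$ to be $0$ outside $\Lambda$, $\rk\xi_w$ on $\min\Lambda$, and $\infty$ on the rest of $\Lambda$. The result now follows from Corollary 2. \hfill$\square$

\medskip
Proposition 2 also applies to the multipullback spheres $C(\mathbb S_H^{2m-1})=\mathcal T^{\otimes m}/\cK^{\otimes m}$ of \cite{HNPSZ}; the subscript $H$ is part of their name. Here the rank of a projection is the rank of its image in $C(\T^m)$. Sheu \cite{Sh2} proved that projective modules over $C(\mathbb S_H^{2n+1})$ of rank greater than $\lfloor n/2\rfloor+3$ are free. The exact condition is that the rank be at least $\lfloor n/2\rfloor+1$.

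\medskip\noindent\textbf{Corollary 4.} Let $m\geq2$ and $k\geq1$. The equivalence classes of projections of rank $k$ over $\mathcal T^{\otimes m}$, and those over $C(\mathbb S_H^{2m-1})$, are in bijection with $[\T^m,\rU/\rU(k)]$. They are all trivial if and only if $m\leq2k$.

\medskip\noindent\textbf{Proof.} Let $I$ be either algebra and $Q=C(\T^m)$. Irreducible representations of $\mathcal T^{\otimes m}$ are tensor products of irreducible representations of $\mathcal T$, so each has its kernel inside that of a character. The kernel of $I\to Q$ has a composition series of the kind described after (S). Thus Proposition 2 applies.

We have $K_0(\mathcal T^{\otimes m})=\Z[1]$, and the six-term sequence gives $K_0(I)=\Z[1]$ in both cases. For each $i$, the map $I\to Q$ factors through the algebra obtained from $\mathcal T^{\otimes m}$ by replacing the $i$-th factor with $C(\T)$. So the image of $K_1(I)$ consists of multiples of the class of the $i$-th coordinate. Taking $i=1,2$ shows that this image is zero. Now use Proposition 2(b) and \eqref{red}. \hfill$\square$

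\section{Generating projections of $K_0(C(Y_q))$}

From now on $\Gamma=0$, and we write $C(Y_q)$ for the algebra of the quantum flag manifold. Write $Y=G_\C/\mathsf P$, where $\mathsf P$ is the standard parabolic subgroup containing the Borel subgroup $\mathsf B$. Then $Y_w=\mathsf Bw\mathsf P/\mathsf P$.

The opposite Schubert variety $Y^w$ lies in $Y_{\Lambda(w)}$, where $\Lambda(w)=\{v:v\geq w\}$. It meets $Y_w$ only in the point $w\mathsf P$, where it is smooth and transversal to $Y_w$. A finite locally free resolution of $\cO_{Y^w}$ is exact outside $Y^w$, so it defines a class $\theta_w\in K^0(Y_{\Lambda(w)})$. The restriction of $\theta_w$ to $Y_w$ is the class of a point in the complex manifold $Y_w$, that is, the Thom class of the complex orientation.

\medskip\noindent\textbf{Theorem 2.} For each $w\in W^S$ there is a projection $P_w$ over $C(Y_q)$, unique up to equivalence, with support $\Lambda(w)$ and class $\theta_w$. The operator $\rho_w(P_w)$ has rank one, and the classes $[P_w]$ freely generate $K_0(C(Y_q))$.

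\medskip\noindent\textbf{Proof.} We must check that $(\theta_w)_w$ is $+1$ rather than $-1$. For a reduced word $w=s_{i_1}\cdots s_{i_\ell}$, the diffeomorphism $\D^\ell\to Y_w$ in (F1) is
\[
(z_1,\ldots,z_\ell)\mapsto g_{i_1}(z_1)\cdots g_{i_\ell}(z_\ell)\mathsf P,\qquad
g(z)=\begin{pmatrix}\bar z&\sqrt{1-|z|^2}\\-\sqrt{1-|z|^2}&z\end{pmatrix},
\]
where $g_i(z)$ is the image of $g(z)$ in the $i$-th root subgroup \cite[Section 1]{NT}.

For $G=SU(2)$ this embeds $\D$ in $\C P^1$. The column $c$ of Section 3 is the first column of $g(z)$, and the entries of the first column are the holomorphic sections of $\cO(1)$. So $\mathfrak b$ corresponds to $[\cO(1)]-1$, which is the class of a point. Thus $\mathfrak b$ is the Thom class for the complex structure that $\D$ inherits from $\C P^1$.

In general, restrict the diffeomorphism to the $j$-th coordinate disc. Put $v=s_{i_{j+1}}\cdots s_{i_\ell}$. Since $s_{i_j}v>v$, the upper triangular subgroup of the $i_j$-th copy of $SL_2(\C)$ fixes $v\mathsf P$. So the restriction is the embedding $\D\to\C P^1$ followed by a holomorphic map to $Y$. The differential at the origin is therefore complex linear for the inherited structures, and preserves orientation. Hence $\theta_w$ restricts to $\mathfrak b^\ell$.

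Existence and uniqueness of $P_w$ now follow from Corollary 2. The classes $\theta_w$ are triangular with respect to the filtration by cells, with leading coefficient one, so they form a basis of $K^0(Y)$. \hfill$\square$

\section{Quantum line bundles over $C(Y_q)$}

Let $\tilde H$ be the subgroup given by $S$ and the full lattice $\Gamma_S$. For $\lambda\in\Gamma_S$, the quantum line bundle $L_\lambda$ is the spectral subspace of weight $\lambda$ in $C(G_q/\tilde H_q)$ for right translation by $T$. It is a left $C(Y_q)$-module. At $q=1$ it is the space of continuous sections of a holomorphic line bundle $\cO(\lambda)$, which is globally generated when $\lambda$ is dominant. Define integers $m_w(\lambda)$ recursively by the holomorphic Euler characteristics
\[
\sum_{v\leq w}m_v(\lambda)=\chi(\overline{Y_w},\cO(\lambda)).
\]
For dominant $\lambda$ the right side is the dimension of a Demazure module \cite[Section 3.3]{BK}. By Littelmann's character formula \cite{Li}, $m_w(\lambda)$ is then the number of Lakshmibai--Seshadri paths of shape $\lambda$ whose initial direction has shortest representative $w$. In particular it is nonnegative. These numbers are a special case of the coefficients in the Chevalley formula of Pittie and Ram \cite{PR}.

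\medskip\noindent\textbf{Theorem 3.} For every $\lambda\in\Gamma_S$, the module $L_\lambda$ is, up to isomorphism, the only finitely generated projective $C(Y_q)$-module with class $\sum_wm_w(\lambda)[P_w]$. If $\lambda$ is dominant, $L_\lambda$ is given by the projection
\[
\boxplus_{w\in W^S}\bigl(\boxplus^{m_w(\lambda)}P_w\bigr).
\]

\noindent\textbf{Proof.} Take a unit vector of weight $\lambda$ in the irreducible representation of $G_q$ that has $\lambda$ as an extremal weight. Since $\lambda$ is orthogonal to $S$, this vector is fixed by $\tilde H_q$. Its matrix coefficients $c_1,\ldots,c_n$ against an orthonormal basis lie in $L_\lambda$ and satisfy $\sum_ic_i^*c_i=1$. Put $p=(c_ic_j^*)_{i,j}$. The map $a\mapsto(ac_i^*)_i$ is an isomorphism of $L_\lambda$ onto $C(Y_q)^np$, with inverse $(a_i)_i\mapsto\sum_ia_ic_i$. By (F4), $p$ extends to a continuous section over $[q,1]$ given by the same formula. So $[L_\lambda]$ corresponds to $[\cO(\lambda)]\in K^0(Y)$.

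The Euler characteristic of $[\cO_{Y^v}][\cO_{\overline{Y_w}}]$ is $1$ if $v\leq w$ and $0$ otherwise \cite{Br}. Expanding $[\cO(\lambda)]$ in the basis $\theta_v$ and pairing with $[\cO_{\overline{Y_w}}]$ shows that its coefficients are the $m_v(\lambda)$. This class has rank $m_1(\lambda)=1$, so by Corollary 1 with $d=0$ it contains exactly one equivalence class of projections. For dominant $\lambda$ the displayed sum is a projection in this class. \hfill$\square$

\medskip
For $Y=\C P^n$ and $\cO(\lambda)=\cO(k)$ with $k>0$, the Schubert varieties are the subspaces $\C P^j$. The multiplicities are then $\binom{k+j}{j}-\binom{k+j-1}{j-1}=\binom{k+j-1}{j}$, as in \cite[Theorem 3]{Sh1}.

\end{document}
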